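\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}

\title[Loewner's inequality by double counting]
{Loewner's inequality in nonpositive curvature by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Katz and Sabourau that Loewner's
systolic inequality holds on all closed surfaces of nonpositive curvature.
The main step is an exchange of two integrals over the surface, based on the
symmetry of the distance function.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected surface, other than the sphere, with a smooth
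Riemannian metric. Its \emph{systole} $\sys(M)$ is the least length of a loop
that cannot be contracted to a point, and its \emph{systolic area} is the scale
invariant ratio
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2}.
\]
Loewner proved that $\sigma(M)\geq\frac{\sqrt3}{2}$ when $M$ is a torus
(see~\cite{pu}), and a surface obeying this bound is called \emph{Loewner}.
Katz and Sabourau established the bound in genus two~\cite{KS06} and in genus
at least~$20$~\cite{KS05}, a threshold lowered to~$18$ by Li and Su~\cite{LS}.
They then proved it for all nonpositively curved surfaces~\cite{KS24}, and
built on that proof in~\cite{KS26} to improve the constant for surfaces other
than the torus. Recently, Chodosh and Vikman~\cite{CV} proved the
two-dimensional case of Guth's conjecture on large balls in universal covers.
Li~\cite{Li} deduced that orientable surfaces of positive genus are Loewner
whatever their curvature; see also the note in~\cite[\S1]{KS26}.

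The purpose of this article is to give an elementary proof of the main theorem
of~\cite{KS24}. It uses none of the results above, not even Loewner's.

\begin{theorem}[Katz--Sabourau] \label{theo:main}
Let $M$ be a closed surface, orientable or not, with Gaussian curvature
$K\leq0$. Then
\[
\area(M)\geq\frac{\sqrt3}{2}\,\sys(M)^2 .
\]
\end{theorem}

The finer estimates behind this theorem in~\cite{KS24}, namely the existence of
a large disk and a bound in terms of the Euler characteristic, come out with
the same constants; see Section~\ref{sec:cor}.

The idea is as follows. Suppose that $\sys(M)=1$. A disk of radius
$r\leq\frac12$ has area at least~$\pi r^2$, which gives
$\area(M)\geq\frac{\pi}{4}\approx0.785$ instead of
$\frac{\sqrt3}{2}\approx0.866$. To close the gap, we use this Euclidean bound
in a different way. The centers of the disks of radius~$r$ containing a given
point~$y$ themselves form a disk of radius~$r$. So the curvature at~$y$ is seen
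from a set of centers of area at least~$\pi r^2$, and it speeds up the growth
of the disk around each of them. When the Euler characteristic is negative, the
total gain is enough.

The plan of averaging over the centers and invoking the Gauss--Bonnet formula
is due to Katz and Sabourau. The simplification lies in how the average is
computed. In~\cite[\S2]{KS24}, the curvature is lifted to the unit tangent
bundle, a weighted integral of it is evaluated using the invariance of the
Liouville measure under the geodesic flow, and the result is compared with a
second weighted integral by Rauch's theorem. All of this is replaced here by
the identity~\eqref{eq:swap}. The real analytic approximation and the
Gauss--Bonnet formula with corners of~\cite[\S3]{KS24} are not needed either.

Our other ingredient, Lemma~\ref{lem:growth}, is classical. It is the simplest
case of the formulas of Fiala~\cite{fiala} and Hartman~\cite{hartman}, and its
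integrated form appears in~\cite[Remark~3.2]{KS24}. For the opposite sign of
curvature, Stehl\'{\i}k~\cite{St} has recently combined these formulas with the
Gauss--Bonnet formula and area comparison to bound the area of a convex surface
in terms of its diameter.

\section{Curvature and growth}

From now on, $M$ is a closed surface with $K\leq0$. We write $d$ for its
distance and $dx$, $dy$ for its area measure. The Gauss--Bonnet formula, which
does not require orientability, reads
\begin{equation} \label{eq:GB}
\int_M |K(y)|\,dy=2\pi|\chi(M)|.
\end{equation}
For $x\in M$ and $0\leq r\leq\frac12\sys(M)$, set
\[
B_x(r)=\{y\in M \mid d(x,y)<r\}
\qquad\text{and}\qquad
a_x(r)=\area B_x(r).
\]

\begin{lemma} \label{lem:growth}
The function $a_x$ is smooth on $[0,\frac12\sys(M)]$, with $a_x(0)=a_x'(0)=0$
and
\begin{equation} \label{eq:growth}
a_x''(r)=2\pi+\int_{B_x(r)}|K(y)|\,dy.
\end{equation}
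In particular, $a_x(r)\geq\pi r^2$.
\end{lemma}

\begin{proof}
By the Cartan--Hadamard theorem, $\exp_x\colon T_xM\to M$ is a covering map. In
polar coordinates, the metric pulls back to $dt^2+J(t,\theta)^2\,d\theta^2$,
where the smooth function $J\geq0$ solves the Jacobi equation
\[
\partial_t^2J=-KJ=|K|J,\qquad J(0,\theta)=0,\qquad \partial_tJ(0,\theta)=1;
\]
see~\cite[\S4-6 and \S5-6]{dC}. If two distinct vectors $v,w\in T_xM$ have the
same image, then the radial path from $v$ to~$0$ to~$w$ projects to a
noncontractible loop, so $|v|+|w|\geq\sys(M)$. Hence $\exp_x$ maps the open
disk of radius~$r$ diffeomorphically onto~$B_x(r)$, and
$a_x(r)=\int_0^r\int_0^{2\pi}J\,d\theta\,dt$. This gives the smoothness, the
initial values and
\[
a_x''(r)=\int_0^{2\pi}\partial_tJ(r,\theta)\,d\theta
=2\pi+\int_0^{2\pi}\!\!\int_0^r|K|\,J\,dt\,d\theta,
\]
which is~\eqref{eq:growth}. The last assertion follows from $a_x''\geq2\pi$.
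\end{proof}

\section{Symmetry and area}

We now let the center vary.

\begin{proposition} \label{prop:mean}
For $0\leq r\leq\frac12\sys(M)$, we have
\[
\int_M a_x(r)\,dx\geq\pi r^2\area(M)+\frac{\pi^2}{6}\,|\chi(M)|\,r^4.
\]
\end{proposition}

\begin{proof}
Let $0\leq t\leq r$. Since $y\in B_x(t)$ if and only if $x\in B_y(t)$, Fubini's
theorem gives
\begin{equation} \label{eq:swap}
\int_M\int_{B_x(t)}|K(y)|\,dy\,dx=\int_M|K(y)|\,a_y(t)\,dy.
\end{equation}
By the bound $a_y(t)\geq\pi t^2$ and~\eqref{eq:GB}, the right-hand side is at
least $2\pi^2|\chi(M)|\,t^2$. Integrating~\eqref{eq:growth} over~$M$ therefore
yields
\[
\int_M a_x''(t)\,dx\geq2\pi\area(M)+2\pi^2|\chi(M)|\,t^2.
\]
Multiply by $r-t$ and integrate over $t\in[0,r]$. Since
$\int_0^r(r-t)\,a_x''(t)\,dt=a_x(r)$, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Rescale the metric to have unit systole, and let $A=\area(M)$. As
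$a_x(\frac12)\leq A$ for every~$x$, Proposition~\ref{prop:mean} with
$r=\frac12$ gives
\begin{equation} \label{eq:quad}
A\left(A-\frac{\pi}{4}\right)\geq\frac{\pi^2}{96}\,|\chi(M)|.
\end{equation}

Suppose that $\chi(M)\neq0$. Then the right-hand side exceeds
$\frac{9}{96}>0.09$. If $A\leq0.87$, the left-hand side would be less than
$0.87-0.78=0.09$. Thus $A>0.87>\frac{\sqrt3}{2}$.

Suppose that $\chi(M)=0$. By~\eqref{eq:GB}, $M$ is a flat torus or a flat Klein
bottle; see~\cite[\S2.5]{wolf} for the standard description of these. A flat
torus of unit systole is the quotient of~$\R^2$ by a lattice with shortest
vector~$(1,0)$. Complete this vector to a basis by $(s,h)$, with
$|s|\leq\frac12$ and $h>0$. Then $s^2+h^2\geq1$, so $A=h\geq\frac{\sqrt3}{2}$.
A flat Klein bottle is the quotient of~$\R^2$ by the group generated by
$(u,v)\mapsto(u+p,-v)$ and $(u,v)\mapsto(u,v+q)$ for some $p,q>0$. These maps
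move the origin by $p$ and~$q$, so $p,q\geq1$ and $A=pq\geq1$.
\end{proof}

\section{Corollaries} \label{sec:cor}

The following statements are also due to Katz and Sabourau;
see~\cite[\S3]{KS24} and~\cite[\S1]{KS26}. In both, $M$ is a closed surface
with $K\leq0$.

\begin{corollary}
For each $r\in(0,\frac12\sys(M)]$, some point $x\in M$ satisfies
\[
\area B_x(r)\geq\pi r^2+\frac{\pi^2|\chi(M)|}{6\area(M)}\,r^4.
\]
\end{corollary}

\begin{proof}
Choose $x$ such that $a_x(r)$ is at least its mean value over~$M$, and apply
Proposition~\ref{prop:mean}.
\end{proof}

\begin{corollary}
The systolic area of $M$ satisfies
\[
\sigma(M)\geq\frac{\pi}{8}\left(1+\sqrt{1+\tfrac23|\chi(M)|}\right).
\]
Moreover, $\sigma(M)=\frac{\sqrt3}{2}$ exactly when $M$ is a flat hexagonal
torus.
\end{corollary}

\begin{proof}
For the first assertion, solve~\eqref{eq:quad} for $A=\sigma(M)>0$. For the
second, the proof of Theorem~\ref{theo:main} gives $A>\frac{\sqrt3}{2}$ except
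for a flat torus with $h=\frac{\sqrt3}{2}$. In that case $|s|=\frac12$, and the
lattice is hexagonal.
\end{proof}

\end{document}
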